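# A short proof of the classification of stationary measures for the broadcast voter model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Astoquillca, González Casanova and dos Santos classified the extremal stationary measures of the Λ-broadcast voter model on graphs of bounded degree. We derive their theorem, at full strength, from one elementary inequality: the correlation functions of the model exceed the products of its one-point functions, by at most the expected number of particles lost by the dual process. The proof needs no many-particle coupling and does not distinguish recurrent from transient graphs.

## 1. Introduction

### The model and the theorem

Let $G$ be a connected simple graph with vertex set $V$ and degrees at most $\Delta<\infty$. As in [1, §3.2], we assume $|V|\ge2$. Write $N_v$ for the set of neighbours of $v$. Let $\Lambda$ be a nonzero finite measure on $[0,1]$. Multiplying $\Lambda$ by a constant only rescales time, so we assume $\Lambda[0,1]=1$.

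A *broadcast* is a pair $\varphi=(v,B)$ with $\varnothing\ne B\subseteq N_v$. We identify it with the map $\varphi:V\to V$ that sends $B$ to $v$ and fixes all other vertices. Its rate is

$$c_\varphi=\int_{[0,1]}q^{|B|-1}(1-q)^{|N_v|-|B|}\,\Lambda(dq).$$

The *Λ-broadcast voter model* $(\eta_t)$ on $\{0,1\}^V$ has pregenerator

$$\mathcal Lf(\eta)=\sum_\varphi c_\varphi\,[f(\eta\circ\varphi)-f(\eta)],\qquad f\text{ local}.$$

The rates, the range of the updates and the degrees are all bounded. So by the standard construction [9, Theorem I.3.9], the closure of $\mathcal L$ generates a Feller semigroup $(S_t)$.

Let $Qu(y)=\sum_{v\in N_y}[u(v)-u(y)]$ and $P_t=e^{tQ}$ be the generator and semigroup of simple random walk. Under $\mathbb P_{x,y}$, let $X,Y$ be independent such walks started at $x,y$. The graph has the *infinite* (respectively *finite*) *collision property* if, for every $x$, the pair $(X,Y)$ enters the diagonal infinitely (respectively finitely) many times, $\mathbb P_{x,x}$-almost surely. The pair jumps at a rate between $2$ and $2\Delta$, and every jump from the diagonal leaves it. So these properties say that $\{t:X_t=Y_t\}$ is almost surely unbounded (respectively bounded).

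Give $[0,1]^V$ the product topology, which is compact and metrizable. Let

$$\mathscr H=\{\alpha\in[0,1]^V:Q\alpha=0\}$$

be the closed subset of harmonic functions. Let $\nu_\alpha$ be the product measure with $\nu_\alpha(\eta(x)=1)=\alpha(x)$.

**Theorem 1** ([1, Theorem 2.2]).

- **(a)** For each $\alpha\in\mathscr H$, the weak limit $\mu_\alpha=\lim_{t\to\infty}\nu_\alpha S_t$ exists and is stationary.
- **(b)** If $G$ has the infinite collision property, the extremal stationary measures are exactly $\delta_{\mathbf 0}$ and $\delta_{\mathbf 1}$.
- **(c)** If $G$ has the finite collision property, the extremal stationary measures are exactly the $\mu_\alpha$, $\alpha\in\mathscr H$.

### Previous work

The classical voter model is the case $\Lambda=\delta_0$. Its stationary measures were classified by Holley and Liggett [6]; see also [9, Chapter V].

For general $\Lambda$, the only proof I know is that of [1, §§4.1–4.3]. It couples the $k$-particle dual process with $k$ independent walks, proves two lemmas on the probability that the coupling breaks, and restarts the coupling repeatedly to obtain (b). For (c), it proves an $L^2$ criterion identifying $\mu_\alpha$ and then splits into two cases.

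- The recurrent case uses Orey's theorem, tail triviality for products of walks, and de Finetti's theorem, following [2].
- The transient case uses stationarity of subsequential limits [3], the decorrelation argument of [9, Lemma V.1.30], separate harmonicity for product chains [9, Corollary II.7.3], and a heat kernel estimate.

### What is new

The contribution of this paper is the proof, which makes two changes.

First, the coupling and its lemmas are replaced by one two-sided inequality, Lemma 2, which is checked one broadcast at a time. Its lower bound gives (a) and (b) in a few lines each.

Second, a single compactness argument, valid on every graph, writes any stationary measure as a mixture of the $\mu_\alpha$. Under the finite collision property the mixture is unique, and (c) follows. None of the tools in the two cases listed above is needed.

Beyond the existence of the process, we use only basic facts about Markov chains with bounded rates, weak compactness, and convergence of bounded submartingales. No lemma of [1] is assumed.

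### Sources of the ideas

For the classical voter model, Lemma 2 follows by realizing coalescing walks as a subset of independent walks. That argument, the resulting monotonicity, and the idea of waiting until coalescence is over belong to the classical theory [6, 9]. The inclusion is impossible for broadcasts (Remark 5), and the point here is that the inequality survives.

We prove the inequality by interpolating between semigroups, as in the comparison inequalities for exclusion [9, §VIII.1] and inclusion [5]. Obtaining a mixing measure from the smoothed configuration $P_t\eta$ is in the spirit of Liggett [8] and of Bramson, Cox and Greven [4]. Related mixture arguments for voter-type models whose bounded harmonic functions are constant appear in [7] and [2]; the latter also deduces extremality from uniqueness of the mixture. From [1] we keep the dual process and the observation that two dual particles move independently until they come within distance two.

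## 2. Duality

For $u\in[0,1]^V$ and finite $A\subseteq V$, write $u^A=\prod_{y\in A}u(y)$. For a law $\mu$ on $\{0,1\}^V$, write $\widehat\mu(A)=\int\eta^A\,\mu(d\eta)$. The functions $\eta\mapsto\eta^A$ span the local functions. Hence these moments determine $\mu$, and by compactness a family of laws converges weakly as soon as all its moments converge.

For neighbours $y$ and $v$, the binomial theorem gives

$$\sum_{B:\ y\in B\subseteq N_v}c_{(v,B)}=1. \tag{1}$$

Consequently

$$Qu(y)=\sum_\varphi c_\varphi\,[u(\varphi(y))-u(y)]. \tag{2}$$

Let $(A_t)$ be the Markov chain on finite subsets of $V$ with generator

$$\mathcal Gf(A)=\sum_\varphi c_\varphi\,[f(\varphi(A))-f(A)],$$

and write $\mathbb E_A$ for expectation when $A_0=A$. By (1), a singleton performs simple random walk, and the total jump rate from $A$ is at most $\Delta|A|$. The size $|A_t|$ never increases. So for each $\ell$, $\mathcal G$ is a bounded operator on the bounded functions on $\{A:|A|\le\ell\}$, and $\mathbb E_Af(A_t)=e^{t\mathcal G}f(A)$.

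For $\eta\in\{0,1\}^V$ we have $(\eta\circ\varphi)^A=\eta^{\varphi(A)}$. Therefore $F_t(A)=\widehat{\mu S_t}(A)$ satisfies $F_t=F_0+\int_0^t\mathcal GF_r\,dr$. By Gronwall's inequality, the only bounded solution is $e^{t\mathcal G}F_0$. This proves the duality relation

$$\widehat{\mu S_t}(A)=\int\mathbb E_A\big[\eta^{A_t}\big]\,\mu(d\eta). \tag{3}$$

## 3. The inequality

Put $n_t(A)=\mathbb E_A|A_t|$. As $t\to\infty$, this decreases to a limit $n_\infty(A)$.

**Lemma 2.** For all $u\in[0,1]^V$, all finite $A\subseteq V$ and all $s,t\ge0$,

$$0\ \le\ \mathbb E_A\big[u^{A_{s+t}}\big]-\mathbb E_A\big[(P_tu)^{A_s}\big]\ \le\ n_s(A)-n_\infty(A). \tag{4}$$

*Proof.* For a broadcast $\varphi=(v,B)$ and $w\in[0,1]^V$, set

$$R_\varphi(w,A)=w^{\varphi(A)}-w^A-\sum_{y\in A}\big[w(\varphi(y))-w(y)\big]\,w^{A\setminus\{y\}}.$$

We first show that

$$0\le R_\varphi(w,A)\le|A|-|\varphi(A)|. \tag{5}$$

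Let $C=A\cap B$, $k=|C|$ and $a=w(v)$. If $k=0$, all three members of (5) vanish. Otherwise $\varphi(A)=(A\setminus B)\cup\{v\}$. Since $v\notin B$, this gives

$$|A|-|\varphi(A)|=k-1+\mathbf 1_{\{v\in A\}},\qquad R_\varphi(w,A)=w^{A\setminus B}\big[\rho+(1-a)\mathbf 1_{\{v\in A\}}\big],$$

where

$$\rho=a-w^C-\sum_{y\in C}[a-w(y)]\,w^{C\setminus\{y\}}.$$

It suffices to show that $0\le\rho\le k-1$. Since $\rho$ is affine in each of the variables $w(y)$, $y\in C$, we may assume that each of them is $0$ or $1$. Then

$$\rho=\begin{cases}(k-1)(1-a)&\text{if none of them is }0,\\ 0&\text{if exactly one is }0,\\ a&\text{if at least two are }0\text{ (so that }k\ge2).\end{cases}$$

This proves (5).

Now let $w_r=P_{s+t-r}u\in[0,1]^V$ for $s\le r\le s+t$. Then $\partial_rw_r=-Qw_r$. The operators $Q$ and $\mathcal G$ are bounded, so the product rule applies. With (2), it gives

$$\frac{d}{dr}\,\mathbb E_A\big[w_r^{A_r}\big]=\mathbb E_A\sum_\varphi c_\varphi\,R_\varphi(w_r,A_r).$$

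Here the first two terms of $R_\varphi$ come from $\mathcal G$, and the sum over $y$ comes from $\partial_rw_r$. By (5), this derivative lies between $0$ and

$$\mathbb E_A\sum_\varphi c_\varphi\,\big(|A_r|-|\varphi(A_r)|\big)=-\frac{d}{dr}\,n_r(A).$$

Integrate over $[s,s+t]$ and use $n_{s+t}(A)\ge n_\infty(A)$. ∎

## 4. Proof of Theorem 1

### Part (a)

By (3), $\widehat{\nu_\alpha S_s}(A)=\mathbb E_A[\alpha^{A_s}]$. Since $P_t\alpha=\alpha$, the lower bound in (4) says that this is nondecreasing in $s$. Hence $\nu_\alpha S_s$ converges weakly to a law $\mu_\alpha$, with

$$\widehat{\mu_\alpha}(A)=\lim_{s\to\infty}\mathbb E_A\big[\alpha^{A_s}\big]. \tag{6}$$

By the Feller property, $\mu_\alpha S_t=\lim_s\nu_\alpha S_{s+t}=\mu_\alpha$. ∎

### Part (b)

Start the process from a configuration $\eta$. By (3), the mean of $\eta_t(x)$ is $P_t\eta(x)$. For $x\ne y$, (3) and the lower bound in (4) with $s=0$ show that the mean of $\eta_t(x)\eta_t(y)$ is at least $P_t\eta(x)\,P_t\eta(y)$. Subtracting,

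$$\mathbb P_\eta\big(\eta_t(x)=1,\ \eta_t(y)=0\big)\le P_t\eta(x)\,\big(1-P_t\eta(y)\big)=\mathbb E_{x,y}\big[\eta(X_t)(1-\eta(Y_t))\big].$$

This also holds for $x=y$, since the left side is then $0$.

Let $\mu$ be stationary and put $D(x,y)=\mu(\eta(x)=1,\eta(y)=0)$. Integrating against $\mu$ gives

$$D(x,y)\le\mathbb E_{x,y}D(X_t,Y_t)\qquad\text{for all }x,y,t.$$

Fix a vertex $o$. Under $\mathbb P_{o,o}$, the process $D(X_t,Y_t)$ is thus a bounded submartingale, so it converges almost surely and in $L^1$. It vanishes whenever $X_t=Y_t$, so under the infinite collision property its limit is $0$. Therefore $\mathbb E_{o,o}D(X_1,Y_1)\le0$.

Since $D\ge0$ and $(X_1,Y_1)$ takes every value in $V^2$ with positive probability, $D\equiv0$. So $\mu$ is a convex combination of $\delta_{\mathbf 0}$ and $\delta_{\mathbf 1}$. Both are stationary, and (b) follows. ∎

### Part (c)

The function $u\mapsto\mathbb E_A[u^{A_s}]$ is continuous on $[0,1]^V$, by bounded convergence. In particular, (6) shows that $\alpha\mapsto\mu_\alpha$ is measurable. For a probability measure $\gamma$ on $\mathscr H$ we may therefore define the stationary measure

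$$\Phi(\gamma)=\int_{\mathscr H}\mu_\alpha\,\gamma(d\alpha).$$

**Proposition 3.** Every stationary measure is of the form $\Phi(\gamma)$. If $G$ has the finite collision property, then $\gamma$ is unique.

This implies (c). Indeed, under the finite collision property, $\Phi$ is an affine bijection from the probability measures on $\mathscr H$ onto the stationary measures, so it matches their extreme points. The extreme probability measures on $\mathscr H$ are the point masses, and $\Phi(\delta_\alpha)=\mu_\alpha$.

*Proof of existence.* The matrix $K=I+Q/\Delta$ is stochastic, and

$$P_t=\sum_{j\ge0}\pi_j(t)K^j,\qquad \pi_j(t)=e^{-\Delta t}\frac{(\Delta t)^j}{j!}.$$

We have $QP_t=\frac{d}{dt}P_t$ and $\pi_j'(t)=\pi_j(t)(j-\Delta t)/t$. The Poisson law $\pi(t)$ has mean and variance $\Delta t$. So for $u\in[0,1]^V$, Cauchy–Schwarz gives the standard bound

$$\|QP_tu\|_\infty\le\frac1t\sum_{j\ge0}\pi_j(t)\,|j-\Delta t|\le\sqrt{\Delta/t}. \tag{7}$$

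Let $\mu$ be stationary, and let $\gamma_t$ be the law of $P_t\eta\in[0,1]^V$ when $\eta$ has law $\mu$. By compactness, $\gamma_t$ converges weakly to some $\gamma$ along a sequence $t_i\to\infty$. For each $x$, the function $u\mapsto|Qu(x)|$ is continuous, so by (7) its $\gamma$-integral is $0$. Hence $\gamma(\mathscr H)=1$.

Take $u=\eta$ in (4) and integrate against $\mu$. By (3) and stationarity,

$$0\le\widehat\mu(A)-\int\mathbb E_A\big[u^{A_s}\big]\,\gamma_t(du)\le n_s(A)-n_\infty(A).$$

Letting $t=t_i\to\infty$ replaces $\gamma_t$ by $\gamma$. Then let $s\to\infty$. The right side tends to $0$, so (6) and bounded convergence give $\widehat\mu(A)=\int\widehat{\mu_\alpha}(A)\,\gamma(d\alpha)$ for every $A$. Thus $\mu=\Phi(\gamma)$.

*Proof of uniqueness.* Let $h(x,y)=\mathbb P_{x,y}(X_r=Y_r\text{ for some }r\ge0)$. We claim that for all $\alpha\in\mathscr H$ and $x,y\in V$,

$$\operatorname{Cov}_{\mu_\alpha}\big(\eta(x),\eta(y)\big)\le4\Delta^2\,h(x,y). \tag{8}$$

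This is trivial for $x=y$, so let $x\ne y$. By (6), $\mu_\alpha$ has one-site means $\alpha$. Apply (4) with $u=\alpha$, $A=\{x,y\}$ and $s=0$, and let $t\to\infty$. This bounds the covariance by $2-n_\infty(\{x,y\})$, which is the probability that the two dual particles ever coalesce.

While the particles are at distance at least $3$, no broadcast moves both of them, or moves one onto the other. By (1), they then have the jump rates of two independent walks. So the probability that they coalesce is at most the probability $p$ that $X$ and $Y$, started at $x$ and $y$, are ever within distance $2$.

From distance at most $2$, the walks meet with probability at least $(2\Delta)^{-2}$. Indeed, at most two prescribed jumps of the pair bring $X$ to $Y$, and each has probability at least $1/(2\Delta)$ of being the next jump. The strong Markov property gives $h(x,y)\ge(2\Delta)^{-2}p$, which proves (8).

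Under $\mu_\alpha$, the variable $P_t\eta(x)=\sum_yP_t(x,y)\eta(y)$ has mean $\alpha(x)$. By (8) and the Markov property,

$$\operatorname{Var}_{\mu_\alpha}\big(P_t\eta(x)\big)\le4\Delta^2\,\mathbb E_{x,x}h(X_t,Y_t)=4\Delta^2\,\mathbb P_{x,x}(X_r=Y_r\text{ for some }r\ge t).$$

The finite collision property says that this tends to $0$. So $P_t\eta\to\alpha$ in $\mu_\alpha$-probability, in the product topology.

Now suppose $\mu=\Phi(\gamma)$. For every continuous function $f$ on $[0,1]^V$, bounded convergence gives

$$\int f\,d\gamma=\lim_{t\to\infty}\iint f(P_t\eta)\,\mu_\alpha(d\eta)\,\gamma(d\alpha)=\lim_{t\to\infty}\int f(P_t\eta)\,\mu(d\eta).$$

Hence $\mu$ determines $\gamma$. This proves Proposition 3 and completes the proof of Theorem 1. ∎

## 5. Remarks

These remarks are not used in the proof.

**Remark 4 (more general rates).** The formula for $c_\varphi$ entered only through (1). Theorem 1 and Proposition 3 therefore hold for all nonnegative broadcast rates satisfying (1). For example, the probability measure $\Lambda$ may depend on the broadcasting vertex, and the audience $B$ need not be chosen exchangeably.

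**Remark 5 (the classical inclusion fails).** Suppose $\lambda=\int q\,\Lambda(dq)>0$, and let $x\ne y$ have a common neighbour. The dual leaves $\{x,y\}$ at rate $|N_x|+|N_y|-\lambda|N_x\cap N_y|$, whereas the independent pair leaves it at rate $|N_x|+|N_y|$. So for small $t$, the event $A_t=\{x,y\}$ is more likely than the event $\{X_t,Y_t\}=\{x,y\}$. Hence no coupling satisfies $A_t\subseteq\{X_t,Y_t\}$, and the classical proof of (4) is unavailable.
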